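\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[An all-or-nothing alternative for the SKT model]
{An all-or-nothing alternative for the Shigesada-Kawasaki-Teramoto model
with two large cross-diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
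We consider the Shigesada-Kawasaki-Teramoto competition model under the Neumann
boundary condition, when both cross-diffusion coefficients are large and their
ratio is close to a given number. Apart from borderline cases, the parameters
split into two explicit classes. In the first class, no bounded domain of any
dimension carries a nonconstant positive steady-state. In the second class, which
contains strong competition, competitive exclusion and a part of weak competition,
the model is universal. With all coefficients constant and fixed, every smooth flow
on a closed manifold occurs, up to an arbitrarily small error, on an exponentially
attracting manifold of coexistence states in a suitable habitat of any given
dimension $N\ge 2$. In particular, the shape of a planar habitat alone can produce
any number of stable nonconstant steady-states, stable oscillations, and chaotic
attractors of arbitrarily high dimension.
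\end{abstract}

\subjclass[2020]{35B36, 35B42, 35J57, 35K59, 37D10, 92D25}
\keywords{cross-diffusion, competition model, nonexistence, stable patterns,
invariant manifolds, realization of vector fields}
\maketitle

\section{Introduction}
The subject of this paper is the quasilinear parabolic system
\begin{equation}\label{SKT}
\begin{cases}
u_t=\Delta[\,(d_1+\alpha v)u\,]+f(u,v) &\mbox{in }\Omega\times(0,T),\\
v_t=\Delta[\,(d_2+\beta u)v\,]+g(u,v) &\mbox{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu v=0 &\mbox{on }\partial\Omega\times(0,T),
\end{cases}
\end{equation}
where
\[
f(u,v):=u(a_1-b_1u-c_1v),\qquad g(u,v):=v(a_2-b_2u-c_2v).
\]
Here $u$ and $v$ are the densities of two competitors living in a smooth bounded
domain $\Omega\subset\R^N$, and all coefficients are positive constants. The
cross-diffusion terms $\alpha\Delta(uv)$ and $\beta\Delta(uv)$ make each species
move faster where the other one is abundant. Shigesada, Kawasaki and Teramoto
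\cite{SKT} introduced them to explain coexistence through spatial segregation,
and \eqref{SKT} is known as the SKT model. We put
\[
A:=\frac{a_1}{a_2},\qquad B:=\frac{b_1}{b_2},\qquad C:=\frac{c_1}{c_2}.
\]
Under weak competition $C<A<B$ and under strong competition $B<A<C$, there is a
unique positive constant solution $U^*=(u^*,v^*)$, and we write $\tau^*:=u^*v^*$.
If $A>\max\{B,C\}$ or $A<\min\{B,C\}$, the kinetics exclude one of the species.

Without cross-diffusion the dynamics are very restricted. In the weak competition
and exclusion cases, all positive solutions converge to a constant \cite{Br}.
In the strong competition case, stable nonconstant steady-states exist on some
nonconvex domains \cite{MM} and on no convex one \cite{KiW}. There are never
attracting periodic orbits \cite{Hi}.

The effect of one large cross-diffusion coefficient on steady-states was
analyzed by Lou and Ni \cite{LN1,LN2}. In particular parameter ranges, stable
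nonconstant steady-states were obtained in \cite{Ka1,LNY,NWX} and time-periodic
solutions in \cite{IK,Ka1}. We refer to \cite{KuW} for a recent account, and to
\cite{BKS,So} for numerical evidence of multistability and Hopf bifurcations when
both coefficients are present.

The full cross-diffusion limit $\alpha,\beta\to\infty$, $\alpha/\beta\to\gamma>0$
was derived formally by Kan-on \cite{Ka2} and justified by Kuto \cite{Ku2,Ku3}.
If $A\ne B$ and $A\ne C$, positive nonconstant steady-states on a fixed domain
converge along subsequences to solutions of
\begin{equation}\label{IS}
uv=\tau>0,\qquad \Delta(d_1u-\gamma d_2v)+f-\gamma g=0,\qquad \int_\Omega f=0,
\end{equation}
with a constant $\tau$ and the Neumann condition. In \cite{Ku3}, nonconstant
solutions of \eqref{IS} are constructed under weak or strong competition, the main
hypothesis being
\begin{equation}\label{Ddef}
D:=\gamma b_2(A-B)(B+C-2A)+c_2(C-A)\{A(B+C)-2BC\}>0 .
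\end{equation}
Two questions lie behind this work. For exactly which parameters can large
cross-diffusion create patterns? When it can, are there stable patterns, and do
steady-states describe the long-time behavior?

We answer both questions for the system \eqref{SKT} itself, when the habitat is
allowed to be arbitrary. The deciding quantity is an explicit number $D^*$, which
is positive whenever $D$ is, but not only then. Let $\alpha$ and $\beta$ be large.
If $C<A<B$ and $D^*<0$, no habitat has a nonconstant positive steady-state. In all
other cases except borderline ones, every finite-dimensional dynamics occurs
stably, up to a small error, in some habitat.

The second statement belongs to the realization of vector fields in parabolic
equations, a method initiated by Pol\'a\v{c}ik; see \cite{DP,Po}. Vakulenko
\cite{Va1,Va2} obtained all structurally stable dynamics in reaction-diffusion
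systems, and we follow him in passing through quadratic systems with fast
variables. In those works the nonlinearity, the coefficients or space-dependent
sources are adapted to the target. Here the equations are fixed and only the
domain is chosen. The reduction of semilinear systems on domains with thin
channels to coupled ordinary differential equations is due to Hale and Vegas
\cite{HV}, Morita \cite{Mo}, and Morita and Jimbo \cite{MJ}. We prove a version
of it for \eqref{SKT}.

The nonexistence proof applies the maximum principle to convex functions of
$(d_1+\alpha v)u$ and $(d_2+\beta u)v$, so no constant depends on the domain.
The universality proof starts from a refuge: a small patch attached to a large one
can stay in a second stable state. Networks in stable states then serve as
reservoirs, which feed other patches at prescribed levels. Some of the fed patches
are placed at a fold and become slow variables. Others act as relays, which
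transmit signals with either sign and in one direction only, although migration
is symmetric. These elements suffice to build any polynomial vector field.

Section 2 states the main results, and Section 3 proves the nonexistence theorem.
Section 4 passes from networks of patches to smooth domains. Section 5 gives a
criterion for networks to realize all vector fields, and Section 6 verifies it
for large cross-diffusion.

We write $\R_+:=(0,\infty)$, $t_+:=\max\{t,0\}$, and $\|\cdot\|_r$ for the $L^r$
norm. The letter $K$ denotes positive constants that may change from line to line.
A matrix is \emph{stable} if its eigenvalues have negative real parts, and a
\emph{sink} is an equilibrium with stable Jacobian matrix. Finally,
\[
U:=(u,v),\qquad F(U):=(f,g),\qquad
p=\Phi(U):=\bigl((d_1+\alpha v)u,\ (d_2+\beta u)v\bigr).
\]

\section{Main results}
We fix $d_i,a_i,b_i,c_i$ and $\gamma>0$, and consider cross-diffusion coefficients
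with
\begin{equation}\label{large}
\alpha\ge k_0,\qquad \beta\ge k_0,\qquad |\alpha/\beta-\gamma|\le 1/k_0 .
\end{equation}
In the weak competition case, parametrize the hyperbola $uv=\tau^*$ by
$(u,v)=(su^*,v^*/s)$. On this curve,
\begin{equation}\label{fgs}
f=(s-1)\{c_1\tau^*-b_1(u^*)^2s\},\qquad
g=(s-1)\frac{c_2(v^*)^2-b_2\tau^*s}{s^2}.
\end{equation}
Thus $f-\gamma g=(s-1)\chi(s)$, where
\begin{equation}\label{chi}
\chi(s):=c_1\tau^*-b_1(u^*)^2s+\frac{\gamma b_2\tau^*}{s}
-\frac{\gamma c_2(v^*)^2}{s^2}.
\qquad\mbox{We define}\quad D^*:=\max_{s>0}\chi(s).
\end{equation}
A computation gives $\chi(1)=a_2^2D/\{b_2c_2(B-C)^2\}$. Hence $D>0$ implies $D^*>0$.

\begin{thm}\label{nonexthm}
Assume $C<A<B$ and $D^*<0$. There is $k_0=k_0(d_i,a_i,b_i,c_i,\gamma)$ such that,
under \eqref{large}, $U^*$ is the only positive steady-state of \eqref{SKT} for
every $N\ge1$ and every smooth bounded domain $\Omega\subset\R^N$.
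\end{thm}

For the dynamics we use the domain of the Neumann Laplacian in
$C(\overline\Omega)$,
\[
\cD(\Omega):=\Bigl\{q\in\bigcap_{r<\infty}W^{2,r}(\Omega):
\Delta q\in C(\overline\Omega),\ \partial_\nu q=0\Bigr\},
\]
with the graph norm. The same symbol is used for scalar and $\R^2$-valued
functions. Closed manifolds may have components of different dimensions.

We call \eqref{SKT}, with given coefficients, \emph{universal} if the following
holds. Let $N\ge2$ and $\eta>0$, and let $Z$ be a smooth vector field on a closed
manifold $M$. Then there are a smooth bounded domain $\Omega\subset\R^N$, a $C^1$
embedding $\iota:M\to\cD(\Omega)$, a number $c>0$ and a vector field
$\widetilde Z$ with $\|\widetilde Z-Z\|_{C^1}<\eta$ such that
\begin{enumerate}[(U1)]
\item every element of $\iota(M)$ is nonconstant and has both components positive
on $\overline\Omega$;
\item $t\mapsto\iota(m(ct))$ solves \eqref{SKT} for every trajectory $m(t)$ of
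$\widetilde Z$;
\item every solution $U(t)$ starting near $\iota(M)$ in $\cD(\Omega)$ is global,
and with some $K,c'>0$,
\[
\operatorname{dist}(U(t),\iota(M))\le Ke^{-c't}\operatorname{dist}(U(0),\iota(M)).
\]
\end{enumerate}

\begin{thm}\label{univthm}
Assume one of the following:
\begin{enumerate}[{\rm (i)}]
\item $A>B$ or $A<C$;
\item $C<A<B$ and $D^*>0$.
\end{enumerate}
There is $k_0=k_0(d_i,a_i,b_i,c_i,\gamma)$ such that \eqref{SKT} is universal
whenever \eqref{large} holds.
\end{thm}

Condition (i) contains strong competition and both exclusion cases. Under the
assumption $A\ne B$, $A\ne C$ made in \cite{Ku2}, the two theorems leave out only
the case $D^*=0$. The number $k_0$ does not depend on $N$, $M$, $Z$ or $\eta$.

\begin{cor}
Fix coefficients as in Theorem \ref{univthm}, and let $N\ge2$ and $m\ge2$. On some
smooth bounded domain in $\R^N$, the system \eqref{SKT} has simultaneously
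\begin{enumerate}[{\rm (i)}]
\item $m$ exponentially stable nonconstant positive steady-states;
\item $m$ exponentially stable positive periodic orbits;
\item an exponentially stable invariant manifold of dimension $m+1$, consisting of
positive states, on which the flow is a transitive Anosov flow and so has positive
topological entropy.
\end{enumerate}
\end{cor}

\begin{proof}
Let $(M,Z)$ be the disjoint union of $m$ points, $m$ rotating circles and the
suspension of a hyperbolic automorphism of the $m$-torus. Each piece is
$C^1$ structurally stable, and the Anosov property is $C^1$ open \cite{KH}.
\end{proof}

\begin{rem}\rm
Let $a_1=a_2=3$, $b_1=c_2=2$ and $b_2=c_1=1$. Then
$\chi(s)=1-2s+\gamma(s-2)/s^2$, so $D<0$ for every $\gamma$. For $\gamma=1$ we have
$D^*<0$, because $s+s^{-2}\ge1+s^{-1}$. For $\gamma>45$ we have $D^*\ge\chi(3)>0$.
Thus both alternatives occur under weak competition, and the sign of $D$ does not
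distinguish them.
\end{rem}

\begin{rem}\rm
The domains in Theorem \ref{univthm} consist of chambers joined by narrow necks,
and they depend on $\alpha$ and $\beta$. That theorem says nothing about convex
domains. Theorem \ref{nonexthm} concerns steady-states; we do not claim that all
time-dependent solutions converge.
\end{rem}

We end this section with a normalization. Replacing $v$ by $(\alpha/\beta)v$ makes
both cross-diffusion coefficients equal to $\beta$ and divides $c_1,c_2$ by
$\alpha/\beta$. It preserves $A,B,C$, and in the limit it turns \eqref{chi} into
the same function written with $\gamma=1$. Arguing by contradiction, it therefore
suffices to prove the conclusions of the two theorems along a subsequence of any
sequence with
\begin{equation}\label{norm}
\alpha=\beta=k\to\infty,\qquad \gamma=1,
\end{equation}
in which $c_1,c_2$ converge to positive limits satisfying the hypotheses. We
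suppress the index of the sequence. Statements not involving $k$ refer to the
limiting coefficients. We put
\[
h:=f-g,\qquad w:=p_1-p_2=d_1u-d_2v .
\]
On each line $w={\rm const}$ in $\R_+^2$, the function $p_1$ increases from $w_+$
to $\infty$. Moreover $\Phi'$ has positive trace and determinant. Hence $\Phi$ is
a diffeomorphism of $\R_+^2$ onto itself, and $-\Phi'$ is stable.

\section{Nonexistence of nonconstant steady-states}
In this section $C<A<B$ and $D^*<0$. For $\tau>0$, the function $u^2h(u,\tau/u)$
is a quartic polynomial with positive constant term and negative leading
coefficient. It has a negative zero, and one or three positive zeros counted with
multiplicity. Let $I_\tau$ be the closed arc of the hyperbola $uv=\tau$ between
the least and the greatest positive zero. Then $h>0$ to the left of $I_\tau$ and
$h<0$ to its right. Inside $I_\tau$, the set $\{h<0\}$ lies to the left of
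$\{h>0\}$.

\begin{lem}\label{arclem}
If $0<\tau<\tau^*$, then $f>0$ on $I_\tau$. If $\tau>\tau^*$, there is
$\theta\in\R$ such that $f+\theta h<0$ on $I_\tau$.
\end{lem}

\begin{proof}
Let $\Sigma:=\{U\in\R_+^2:h=0\}\setminus\{U^*\}$. We first show that
\begin{equation}\label{sign}
(uv-\tau^*)f<0\quad\mbox{on }\Sigma .
\end{equation}
On $\Sigma$ we have $f=g\ne0$, and $uv\ne\tau^*$ because $D^*<0$. The quadratic
part of $h$ is indefinite, so $\{h=0\}$ is a hyperbola or a pair of lines. Starting
at a point of $\Sigma$, follow a branch in a direction that avoids $U^*$. The sign
of $(uv-\tau^*)f$ does not change on the way. If the path goes to infinity in
$\R_+^2$, then $u$ and $v$ are comparable, so eventually $uv>\tau^*$ and $f<0$.
Otherwise it ends at $(0,0)$, $(a_1/b_1,0)$ or $(0,a_2/c_2)$. At positive points
near these three we have $uv<\tau^*$, and respectively $f>0$, $g>0$, $f>0$. This
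proves \eqref{sign}.

If $\tau<\tau^*$, the concave function $f=u(a_1-b_1u)-c_1\tau$ is positive at both
ends of $I_\tau$, hence on $I_\tau$.

For $\tau>\tau^*$ we use the identities
\begin{equation}\label{lin}
\frac fu-B\frac gv=c_2(B-C)(v-v^*),\qquad
\frac fu-C\frac gv=-b_2(B-C)(u-u^*).
\end{equation}
By \eqref{sign}, $h$ has no zero in
$\mathcal G:=\{U\in\R_+^2:uv>\tau^*,\ \max\{f,g\}\ge0\}$. A point of $\mathcal G$
satisfies either $u>u^*$, $v<v^*$ or $u<u^*$, $v>v^*$. In the first case $g\ge0$ by
\eqref{lin}. Increasing $u$ until $g=0$, we stay in $\mathcal G$ and reach a point
with $f<0$. Thus $h<0$ in the first case. By symmetry, $h>0$ in the second.

Take $U,U'$ on $uv=\tau$ with $u<u'$ and $h<0<h'$, where primes denote values at
$U'$. We claim that
\begin{equation}\label{pair}
\frac{f}{|h|}+\frac{f'}{h'}=\frac{g}{|h|}+\frac{g'}{h'}<0 .
\end{equation}
The equality follows from $h=f-g$. If the inequality fails, then $U$ or $U'$ lies
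in $\mathcal G$. Interchanging the species if necessary, we may assume
$U\in\mathcal G$. Then $u>u^*$ and $v'<v<v^*$, so $h'>0$ forces
$U'\notin\mathcal G$. Hence $f',g'<0$, and therefore $f,g>0$. The failure of
\eqref{pair} now reads $g/f\le g'/f'$. But \eqref{lin} gives
\[
\frac gf>\frac{v}{Cu}>\frac{v'}{Bu'}>\frac{g'}{f'} .
\]
This proves \eqref{pair}.

Since $f<0$ at the zeros of $h$, the function $-f/h$ attains its supremum on
$I_\tau\cap\{h<0\}$ and its infimum on $I_\tau\cap\{h>0\}$, whenever these sets are
nonempty. By \eqref{pair} the supremum is smaller than the infimum. Any $\theta$
strictly between them has the required property.
\end{proof}

If $q\in C^2(\overline\Omega)$ and $\partial_\nu q=0$, then $\Delta q\le0$ at every
maximum point of $q$ in $\overline\Omega$; see \cite{LN2} or
\cite[Lemma 2.1]{Ku3}. Let $U$ be a steady-state, let $\varphi\in C^1(\R^2)$ be
convex, and let $x_0$ maximize $\varphi(p(x))$. By convexity, $x_0$ also maximizes
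$\nabla\varphi(p(x_0))\cdot p(x)$. Since $\Delta p=-F(U)$, we obtain
\begin{equation}\label{MP}
\nabla\varphi(p)\cdot F(U)\ge0\quad\mbox{at }x_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{nonexthm}]
Suppose that along \eqref{norm} there are nonconstant positive steady-states, on
domains that may vary with $k$.

\emph{Step 1. Boundedness} (compare \cite{Ku2}). At a maximum of $p_1$ we have
$f\ge0$, so $u$ and $v$ are bounded there. Hence $uv\le q:=p_1/k\le K$ everywhere.
On $\{uv\le K\}$ we have $h<0$ for large $u$ and $h>0$ for large $v$. By
\eqref{MP} with $\varphi=\pm w$, the function $w$ is bounded, and so is $U$. Thus
$q=uv+O(1/k)$. Passing to a subsequence, let $\min q\to\tau_-$ and
$\max q\to\tau_+$.

\emph{Step 2. Convergence to $U^*$.} Let $\psi$ be continuous and nondecreasing.
Apply \eqref{MP} to $\varphi=\pm p_1+\int_0^w\psi$. For each sign we obtain a
sequence of points at which
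\begin{equation}\label{test}
uv\to\tau_\pm\qquad\mbox{and}\qquad \pm f+\psi(w)h\ge0 .
\end{equation}
Suppose $\tau_+>\tau^*$. Let $[w_1,w_2]$ be the range of $w$ on $I_{\tau_+}$. With
$\theta$ from Lemma \ref{arclem}, take
\[
\psi(w)=\theta+\Lambda\{(w-w_2)_+-(w_1-w)_+\}.
\]
On $uv=\tau_+$, the product of the braces with $h$ vanishes on $I_{\tau_+}$ and is
negative elsewhere. Hence, for large $\Lambda$, $f+\psi(w)h<0$ on the compact part
of this hyperbola allowed by Step 1. This contradicts \eqref{test}. The same
argument with $\theta=0$ and the lower sign excludes $0<\tau_-<\tau^*$.

Suppose $\tau_-=0$. Choose $a_1/b_1<u_1<u_2<a_2/b_2$, $a_2/c_2<v_1<v_2<a_1/c_1$ and
a small $\delta>0$. Let $\psi$ take the values $-1,0,1,2$ on
\[
(-\infty,-d_2v_2],\qquad[-d_2v_1,-\delta],\qquad[\delta,d_1u_1],\qquad
[d_1u_2,\infty),
\]
respectively, and let it be linear in between. Consider bounded positive $U$ with
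$uv$ small.
\begin{itemize}
\item If $|w|\le\delta$, then $f,g>0$ and $0\le\psi\le1$.
\item If $\delta\le w\le d_1u_1$, then $g>0$ and $\psi=1$.
\item If $d_1u_1\le w\le d_1u_2$, then $f<0<g$ and $\psi\ge1$.
\item If $w\ge d_1u_2$, then $-f$ is bounded below by a positive constant, $g$ is
small, and $\psi=2$.
\end{itemize}
In each case $f-\psi h=(1-\psi)f+\psi g>0$, and the range $w\le-\delta$ is
symmetric. This holds uniformly for coefficients near the limiting ones, and
contradicts \eqref{test}.

Hence $uv\to\tau^*$ uniformly. We have $h\ge0$ at a maximum of $w$ and $h\le0$ at a
minimum, while $h=(s-1)\chi(s)$ with $\chi<0$ on $uv=\tau^*$. It follows that
$U\to U^*$ uniformly.

\emph{Step 3. Local uniqueness.} Near $U^*$, the coordinates $(w,q)$ converge
smoothly to $(w,uv)$. Let $\tilde w,\tilde q$ be the deviations of $w,q$ from their
values at the constant solution for the current coefficients, and put
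$e:=\|\tilde w\|_\infty+\|\tilde q\|_\infty>0$. Then
\[
h=h_w\tilde w+h_q\tilde q+o(e),\qquad f=f_w\tilde w+f_q\tilde q+o(e),
\]
where the limiting derivatives satisfy $h_w<0$, because $\chi(1)<0$, and
\[
h_wf_q-h_qf_w=\frac{\det F'(U^*)}{d_1u^*+d_2v^*}>0 .
\]
From \eqref{MP} with $\varphi=\pm w$ we get
$\|\tilde w\|_\infty\le K\|\tilde q\|_\infty+o(e)$. For $\theta:=-f_w/h_w$ we have
$f+\theta h=-c\tilde q+o(e)$ with $c>0$. Hence \eqref{MP} with
$\varphi=\pm(q+\theta w/k)$ gives $\|\tilde q\|_\infty=o(e)$. Thus $e=o(e)$, which
is impossible.
\end{proof}

\section{From networks of patches to smooth domains}
In this section and the next, all coefficients are fixed. For $p\in\R_+^2$ put
\[
E(p):=\Phi'(\Phi^{-1}(p)),\qquad H(p):=F(\Phi^{-1}(p)),\qquad G(p):=H'(p).
\]
Then \eqref{SKT} becomes $p_t=E(p)\{\Delta p+H(p)\}$. Since
$\cD(\Omega)\subset C^1(\overline\Omega)$, the map $U\mapsto\Phi(U)$ is a
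diffeomorphism of the set of strictly positive elements of $\cD(\Omega)$. We may
therefore work with $p$.

A \emph{network} is a finite planar graph, not necessarily connected, with masses
$m_i>0$ at its vertices (patches) and conductances $\omega_{ij}=\omega_{ji}>0$ on
its edges. Its state $\xi=(\xi_1,\dots,\xi_n)\in(\R_+^2)^n$ evolves by
\begin{equation}\label{net}
\dot\xi_i=W_i(\xi):=E(\xi_i)\{H(\xi_i)-(L\xi)_i\},\qquad
(L\xi)_i:=\frac1{m_i}\sum_j\omega_{ij}(\xi_i-\xi_j).
\end{equation}

Let $X$ be a vector field on an open subset of $\R^m$, with flow $\varphi^t$. A
closed invariant $C^1$ submanifold $\cM$ is \emph{normally attracting} if, for some
$t>0$ and all $x\in\cM$, the map induced by $D\varphi^t(x)$ on $\R^m/T_x\cM$ has
norm less than $1$ and less than $|D\varphi^t(x)\zeta|$ for every unit vector
$\zeta\in T_x\cM$. We use two classical theorems.
\begin{enumerate}[(F1)]
\item \cite{Fe1,HPS} Such a manifold is exponentially stable. Every $C^1$-small
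perturbation of $X$, or of a time-$t$ map with $t>0$, has a normally attracting
invariant manifold $C^1$-close to $\cM$.
\item \cite{Fe2} Consider a smooth family $\dot x=X(x,y,\ep)$,
$\ep\dot y=Y(x,y,\ep)$, where $Y(x,y_0(x),0)=0$ and $Y_y(x,y_0(x),0)$ is stable. Over
any compact set of $x$ and for small $\ep>0$, there is a locally invariant graph
$y=y_\ep(x)$ with $y_\ep\to y_0$ in $C^2$. Its normal directions contract at a rate
of order $1/\ep$.
\end{enumerate}
In (F2) we call $X(x,y_0(x),0)$ the \emph{slow limit} of the family.

We say that a smooth field $X$ \emph{carries} a field $Z$ on a closed manifold $M$
if there are a normally attracting manifold $\cM$ and a smooth map $\varrho$ from a
neighborhood of $\cM$ to $M$, such that $\varrho|_\cM$ is a $C^1$ diffeomorphism and
\begin{equation}\label{carry}
(D\varrho\,X)\circ(\varrho|_\cM)^{-1}=cZ\qquad\mbox{for some constant }c>0 .
\end{equation}
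In this definition, network fields are restricted to the open set where the $\xi_i$
are not all equal. We call $X$ \emph{attainable} if every field carried by $X$ is a
$C^1$ limit of fields carried by networks.

\begin{lem}\label{attlem}
Attainability is preserved by affine changes of variables, by multiplication by
positive constants, by $C^1_{\rm loc}$ limits, and by slow limits.
\end{lem}

\begin{proof}
The first two assertions are clear. For limits, use (F1) and keep $\varrho$ fixed;
the left-hand side of \eqref{carry} then converges in $C^1$. For slow limits, apply
the same argument to $X(x,y_\ep(x),\ep)$. The resulting submanifold of the graph is
normally attracting in the whole space, because the remaining normal rates are of
order $1/\ep$.
\end{proof}

\begin{prop}\label{PDEprop}
If a network carries $Z$, then for all $N\ge2$ and $\eta>0$ there are
$\Omega,\iota,c$ and $\widetilde Z$ with $\|\widetilde Z-Z\|_{C^1}<\eta$ satisfying
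{\rm (U1)--(U3)}.
\end{prop}

The rest of this section proves the proposition. By (F1) we may add weak edges
between components, and so assume that the network is connected.

Draw the graph in the half-plane $\{y_2>1\}$. If $N\ge3$, we identify a planar set
$S$ with the solid of revolution $\{(x_1,x')\in\R\times\R^{N-1}:(x_1,|x'|)\in S\}$.
Its volume is $\int_S\varpi\,dy$, where $\varpi:=|\mathbb S^{N-2}|y_2^{N-2}$. If
$N=2$, we put $\varpi:=1$.

Thicken each vertex together with its half-edges to a Lipschitz domain $Q_i$. We do
this so that the closures meet only at the midpoints $y_e$ of the edges and the
boundaries are smooth elsewhere. For $e=\{i,j\}$ we require that, in Cartesian
coordinates $z$ centered at $y_e$, the chambers $Q_i$ and $Q_j$ coincide in
$\{|z|<2r_0\}$ with the sectors $\{|z_2|<\pm z_1\}$. By adjusting the thickness, and
then decreasing $r_0$, we make the volumes proportional to the $m_i$. Multiplying
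all masses and conductances by one factor, we may assume $|Q_i|=m_i$.

Fix a smooth, even, convex and positive function $\Theta$ with $\Theta(t)=|t|$ for
$|t|\ge1$. Near $y_e$, replace the two sectors by
$\{|z_2|<\rho_e\Theta(z_1/\rho_e)\}$, where $\rho_e$ is determined by
\begin{equation}\label{neck}
\Lambda_e:=\log\frac{r_0}{2\rho_e}=\frac{\pi\varpi(y_e)}{4\ep\,\omega_{ij}} .
\end{equation}
For small $\ep$ this gives a smooth bounded domain $\Omega_\ep\subset\R^N$. Put
$\cA:=-\ep^{-1}\Delta$ on $\cD:=\cD(\Omega_\ep)$, and
$\|q\|_\cD:=\|q\|_\infty+\|\cA q\|_\infty$. The system \eqref{SKT} on
$\Omega:=\sqrt\ep\,\Omega_\ep$ is equivalent to
\begin{equation}\label{PDE}
p_t=\cF(p):=E(p)\{H(p)-\cA p\}\quad\mbox{in }\Omega_\ep .
\end{equation}
All constants below are independent of $\ep$.

The domains $\Omega_\ep$ satisfy a uniform interior cone condition. Indeed, at a
point of a neck with $z_1,z_2\ge0$ one can use the directions $(a,-b)$ with
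$0<b<a$. Hence the embeddings $W^{1,1}(\Omega_\ep)\subset L^{N/(N-1)}(\Omega_\ep)$
have uniformly bounded norms \cite{AF}. Moser iteration \cite[Section 8.6]{GT} uses
only this embedding and cut-off functions, which for the Neumann problem need not
vanish on the boundary. For real $q\in\cD$, $x_0\in\overline\Omega_\ep$ and
$0<\rho\le1$, it gives
\begin{equation}\label{Moser}
q(x_0)\le K\bigl(\rho^{-N/2}\|q_+\|_{L^2(\Omega_\ep\cap B_\rho(x_0))}
+\rho^2\|\Delta q\|_\infty\bigr).
\end{equation}
Let $\Pi_iq$ be the mean of $q$ over $Q_i$, and let $\Pi:=(\Pi_1,\dots,\Pi_n)$.

\begin{lem}\label{conslem}
For real $q\in\cD$ with $\|q\|_\cD\le1$,
\begin{gather}
\|\nabla q\|_2+\sum_i\|q-\Pi_iq\|_{L^2(Q_i)}\le K\sqrt\ep,\qquad
\max q\le\max_i\Pi_iq+K\sqrt\ep,\label{flat}\\
|\Pi\cA q-L\Pi q|\le K\sqrt\ep.\label{cons}
\end{gather}
There are uniformly bounded linear maps $J:\R^n\to\cD$, with rotationally symmetric
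values if $N\ge3$, such that $\Pi J=I$ and
\begin{equation}\label{lift}
\|q-J\Pi q\|_\infty\le K\sqrt\ep\,\|q\|_\cD .
\end{equation}
\end{lem}

\begin{proof}
We have $\|\nabla q\|_2^2=\ep\int q\cA q\le K\ep$. The Poincar\'e inequality on each
$Q_i$ gives the first part of \eqref{flat}. The second part follows from
\eqref{Moser} with $\rho=1$, applied to $q-\max_i\Pi_iq$, since
$\Omega_\ep\setminus\bigcup Q_i$ has exponentially small volume.

Let $\phi_i$ be the indicator function of $Q_i$, modified near the end of each
half-edge at $i$ to
\[
\phi_i=\frac12\pm\frac1{2\Lambda_e}\Bigl(\log\frac{|z|}{2\rho_e}\Bigr)_+
\qquad(|z|<r_0),
\]
with the upper sign on the side of $Q_i$. It is Lipschitz, and it differs from the
indicator function by $O(\ep)$ in $L^1$.

In $\int\nabla\phi_i\cdot\nabla q$ we may replace $q$ by its rotational average.
Freezing $\varpi$ at $y_e$ costs $O(\ep\|\nabla q\|_2)$, because
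$|z||\nabla\phi_i|\le K\ep$. By \eqref{neck}, the edge $e=\{i,j\}$ then contributes
\[
\ep\,\omega_{ij}\bigl\{q^+(r_0)-q^+(2\rho_e)-q^-(r_0)+q^-(2\rho_e)\bigr\},
\]
where $q^\pm(r)$ are the means over the two arcs $|z|=r$. By the trace and
Poincar\'e inequalities, each of
\[
q^+(r_0)-\Pi_iq,\qquad q^-(r_0)-\Pi_jq,\qquad q^+(2\rho_e)-q^-(2\rho_e)
\]
is $O(\|\nabla q\|_2)$. For the last one, note that the part of the neck in
$|z|<2\rho_e$ is a dilate of a fixed connected domain, and that the planar
Dirichlet integral is dilation invariant. Since
$\int\phi_i\cA q=\ep^{-1}\int\nabla\phi_i\cdot\nabla q$, this proves \eqref{cons}.

By the maximum principle, $\psi_i:=(\cA+1)^{-1}\phi_i$ is bounded in $\cD$. By
\eqref{cons}, $(L+1)\Pi\psi_i$ tends to the $i$th unit vector. Suitable linear
combinations of the $\psi_i$ therefore define $J$. Finally, \eqref{lift} is
\eqref{flat} applied to $\pm(q-J\Pi q)$.
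\end{proof}

We apply $\Pi$, $J$ and $L$ componentwise to $\R^2$-valued objects. For a compact
set $\cN\subset(\R_+^2)^n$ and $R>0$, put
\[
\mathcal B:=\{p\in\cD:\Pi p\in\cN,\ \|p\|_\cD\le R\}.
\]
By \eqref{flat}, for small $\ep$ all $p\in\mathcal B$ take values in a fixed compact
subset of $\R_+^2$.

\begin{lem}\label{reslem}
There are $\lambda_0$ and $K$ such that, for small $\ep$, $p\in\mathcal B$ and
${\rm Re}\,\lambda\ge\lambda_0$, the operator $\lambda+E(p)\cA$ is invertible in
$C(\overline\Omega_\ep;\mathbb C^2)$, with inverse of norm at most $K/|\lambda|$.
\end{lem}

\begin{proof}
By \eqref{lift} and a Neumann series, it suffices to treat $p=J\xi$ with
$\xi\in\cN$. Put $\mu:=\ep\lambda$ and $E:=E(p)$. By the Fredholm alternative, it
suffices to show that
\begin{equation}\label{res}
\mu E^{-1}q-\Delta q=\mu\phi,\quad q\in\cD,
\qquad\mbox{implies}\qquad\|q\|_\infty\le K\|\phi\|_\infty .
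\end{equation}
Let $S$ be the positive definite solution of $SE^{-1}+(E^{-1})^TS=I$. It is a
smooth function of the value of $p$. Let $x_0$ be a maximum point of $|q|$, and put
\[
\rho:=\min\{1,|\mu|^{-1/2}\},\qquad\zeta(x):=\exp(-\delta|\mu|^{1/2}|x-x_0|).
\]
Test \eqref{res} with $\zeta S\bar q$. The number
$\int\zeta\,\bar q^{\,T}SE^{-1}q$ has real part $\frac12\int\zeta|q|^2$, and lies
in a fixed sector $|\arg|\le\vartheta<\pi/2$. Its product with $\mu$ has argument at
most $\vartheta+\pi/2<\pi$ in modulus, so it cannot cancel the nonnegative gradient
term. Hence
\[
\int\zeta\bigl(|\mu||q|^2+|\nabla q|^2\bigr)
\le K\int\zeta\Bigl\{|\mu||\phi||q|
+\bigl(\delta|\mu|^{1/2}+|\nabla p|\bigr)|q||\nabla q|\Bigr\}.
\]
Fixing $\delta$ small, we deduce
\[
\int\zeta|q|^2\le K\|\phi\|_\infty^2\int\zeta
+\frac K{|\mu|}\|q\|_\infty^2\int\zeta|\nabla p|^2 .
\]
We have $\int\zeta\le K\rho^N$, and $\int\zeta|\nabla p|^2\le K\rho^{N-2}\ep$ by
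\eqref{flat}. For $N\ge3$, the latter bound uses that $p$ is rotationally symmetric
and that the mean of $\zeta$ over each orbit is at most $K\rho^{N-2}$. Since
$\ep/(|\mu|\rho^2)=\max\{\ep,|\lambda|^{-1}\}$, it follows that
\[
\rho^{-N}\int_{\Omega_\ep\cap B_\rho(x_0)}|q|^2
\le K\|\phi\|_\infty^2+K\max\{\ep,|\lambda|^{-1}\}\|q\|_\infty^2 .
\]
Apply \eqref{Moser} with radius $\theta\rho$ to the real components of $\pm q$. Its
last term is at most $K\theta^2(\|q\|_\infty+\|\phi\|_\infty)$. Choosing first
$\theta$ small, and then $\ep$ small and $\lambda_0$ large, we obtain \eqref{res}.
\end{proof}

\begin{lem}\label{loclem}
There are $t_0>0$, which may be taken arbitrarily small, and $K$ with the following
property. For small $\ep$ and $p^0\in\mathcal B$, equation \eqref{PDE} has a solution
$p(t)=T^tp^0$ in $C([0,2t_0];\cD)$ with $\|p(t)\|_\cD\le K$. Moreover
$\|p_t(t_0)\|_\cD\le K$, and the first and second derivatives of $T^{t_0}$, as a
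map in $\cD$, are bounded by $K$ on $\mathcal B$.
\end{lem}

\begin{proof}
Let $\mathbb F$ be the space of continuous functions
$\phi:[0,2t_0]\to C(\overline\Omega_\ep)$ with finite norm
\[
\sup_t\|\phi(t)\|_\infty
+\sup_{0<s<t}\frac{s^{1/2}\|\phi(t)-\phi(s)\|_\infty}{(t-s)^{1/2}},
\]
and let $\mathbb E:=\{q:q,\,q_t,\,\cA q\in\mathbb F\}$. Products and compositions
with smooth functions are smooth operations in $\mathbb F$, with bounds independent
of $\ep$ and $t_0$.

Put $E^0:=E(p^0)$. By Lemma \ref{reslem} and maximal regularity in weighted H\"older
spaces \cite[Section 4.3]{Lu}, the problem $q_t+E^0\cA q=\phi$, $q(0)=q^0$ has a
unique solution, and
\[
\|q\|_{\mathbb E}\le K(\|q^0\|_\cD+\|\phi\|_{\mathbb F})\qquad\mbox{for }t_0\le1 .
\]
Here $K$ depends only on the resolvent bound and the bounds for $(E^0)^{\pm1}$.
Write \eqref{PDE} as
\[
p_t+E^0\cA p=E(p)H(p)+(E^0-E(p))\cA p .
\]
If $q(0)=0$, then $\|q\|_{\mathbb F}\le4t_0\|q\|_{\mathbb E}$. Hence, on the set
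$\{p(0)=p^0,\ \|p\|_{\mathbb E}\le R'\}$, the right-hand side has norm at most
$K+K(R')t_0$ and Lipschitz constant at most $K(R')t_0$. Taking $R'$ large and then
$t_0$ small, we obtain a contraction, uniformly in $\ep$ and $p^0$.

Now apply the implicit function theorem to $p_t=\sigma\cF(p)$ near $\sigma=1$. The
solution in $\mathbb E$ depends smoothly on $(p^0,\sigma)$, with uniform bounds on
the derivatives. This solution is $p(\sigma t)$, so its $\sigma$-derivative bounds
$t\,p_t$ in $\cD$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PDEprop}]
Let $W$ carry $Z$ by means of $\cM$ and $\varrho$, and let $\cN$ be a compact
neighborhood of $\cM$. For $\xi\in\cN$ put
\[
\Gamma_0(\xi):=(\cA+1)^{-1}\bigl\{J\xi+H(J\xi)-E(J\xi)^{-1}JW(\xi)\bigr\}.
\]
This map and its derivatives are uniformly bounded in $\cD$. By Lemma \ref{conslem}
and \eqref{net},
\[
(L+1)\Pi\Gamma_0(\xi)=(L+1)\xi+o(1)\qquad\mbox{as }\ep\to0 .
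\]
Thus $\Gamma(\xi):=\Gamma_0(\xi)+J(\xi-\Pi\Gamma_0(\xi))$ satisfies
$\Pi\Gamma(\xi)=\xi$ and $\|\Gamma-\Gamma_0\|_\cD=o(1)$. We use the coordinates
\[
p=\Gamma(\xi)+y,\qquad y\in\ker\Pi,\quad\|y\|_\cD\le2,
\]
and fix $R$ so that all these $p$ lie in $\mathcal B$. By \eqref{flat} and
\eqref{cons},
\begin{equation}\label{field}
\Pi\cF(p)=W(\Pi p)+o(1),
\end{equation}
uniformly on every set of the form $\mathcal B$.

Let $T_0$ be the time-$t_0$ map of $W$, let $\xi$ be near $\cM$, and let $p(t)$ start
at $(\xi,y)$. By \eqref{field} and Gronwall's inequality,
$\Pi p(t_0)=T_0\xi+o(1)$. Both $p(t_0)$ and $p_t(t_0)$ are bounded in $\cD$. Hence
\eqref{lift} and \eqref{field} give
\[
p(t_0)=JT_0\xi+o(1),\qquad p_t(t_0)=JW(T_0\xi)+o(1)
\qquad\mbox{in }C(\overline\Omega_\ep).
\]
Since $(\cA+1)p=p+H(p)-E(p)^{-1}p_t$, we conclude that
$p(t_0)=\Gamma(T_0\xi)+o(1)$ in $\cD$. In our coordinates,
\begin{equation}\label{map}
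T^{t_0}(\xi,y)=(T_0\xi,0)+o(1).
\end{equation}
The errors in \eqref{field} and \eqref{map} have uniformly bounded second
derivatives. By interpolation they tend to zero in $C^1$, for $\xi$ in a fixed
neighborhood of $\cM$ and $\|y\|_\cD\le1$.

Cut off $W$ and the error in \eqref{map} in the variable $\xi$, away from $\cM$. We
obtain a map on $\R^{2n}\times\{\|y\|_\cD\le1\}$ which is $C^1$-close to
$(T_0\xi,0)$, where $T_0$ is now a diffeomorphism with $DT_0^{\pm1}$ bounded. We
apply the graph transform \cite[Part I]{NS}, whose smallness conditions involve only
Lipschitz constants and not the Banach space. It yields an invariant $C^1$ graph over
$\R^{2n}$, with $C^1$ norm $o(1)$. Each iteration at least halves the vertical
distance to this graph, and the map induced on the graph tends to $T_0$ in $C^1$.
By (F1), $T^{t_0}$ has an exponentially stable invariant manifold $\cM_\ep$, which is
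$C^1$-close to $\cM\times\{0\}$.

For small $t>0$, the set $T^t\cM_\ep$ is close to $\cM_\ep$ and is mapped onto itself
by $T^{t_0}$. It is therefore contained in $\cM_\ep$. Thus $\cM_\ep$ is invariant and
exponentially stable for \eqref{PDE}. The map $\varrho\circ\Pi$ is a $C^1$
diffeomorphism from $\cM_\ep$ onto $M$. By the $C^1$ form of \eqref{field}, it sends
the flow on $\cM_\ep$ to the flow of a field $c\widetilde Z$, where
$\widetilde Z\to Z$ in $C^1$. Its inverse, followed by $\Phi^{-1}$ and the dilation,
is the required $\iota$. The states are positive by \eqref{flat}, and they are
nonconstant because the $\Pi_ip$ are not all equal.
\end{proof}

\section{Realization of vector fields by networks}
Let $\cR_0\subset\R_+^2$ be the set of all values $\xi_i$ taken by sinks of networks.
Let $\cR$ be its convex hull, and let $\cO$ be the interior of $\cR$. A patch
\emph{fed} at rate $\kappa>0$ with \emph{supply} $\sigma$ obeys
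\begin{equation}\label{fed}
\dot p=E(p)\{H(p)+\kappa(\sigma-p)\},
\qquad\mbox{that is,}\qquad\dot U=F(U)+\kappa(\sigma-\Phi(U)).
\end{equation}

Any supply $\sigma\in\cR$ can be produced inside a network, as follows. Write
$\sigma=\sum_a\lambda_a\sigma_a$ with $\sigma_a\in\cR_0$, $\lambda_a>0$ and
$\sum\lambda_a=1$. For each $a$, take a separate copy of a network with a sink that
has the value $\sigma_a$ at some vertex, and multiply its masses and conductances by
$\ep^{-3}$. Join that vertex to the given patch, of mass $m$, with conductance
$m\kappa\lambda_a$. We call these copies \emph{reservoirs}. Attaching them preserves
planarity and changes their own equations by $O(\ep^3)$. At $\ep=0$ the system is
triangular, so the implicit function theorem shows that
\begin{equation}\label{closed}
\mbox{every sink of \eqref{fed} in $\R_+^2$ with $\sigma\in\cR$ belongs to
$\overline\cR$.}
\end{equation}
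Near a point of $\cO$, the $\sigma_a$ can be kept fixed and the $\lambda_a$ can be
chosen as affine functions of $\sigma$.

A pair $(p,\kappa)$ is an equilibrium of \eqref{fed} for the supply
$\sigma=p-H(p)/\kappa$. We call the pair \emph{admissible} if this supply lies in
$\cO$. An admissible pair is a \emph{relay} if $E(p)(G(p)-\kappa)$ is stable, and its
\emph{response} is
\[
R:=(\kappa-G(p))^{-1}.
\]
If $p\in\cO$ and $\kappa$ is large, then $(p,\kappa)$ is a relay. An admissible pair
is a \emph{fold} if $E(p)(G(p)-\kappa)$ has one zero and one negative eigenvalue, and
\[
q_0:=\tfrac12\ell H''(p)(r,r)\ne0 .
\]
Here the column $r$ and the row $\ell$ are null vectors of $G(p)-\kappa$, normalized
by $\ell E(p)^{-1}r=1$.

\begin{prop}\label{critprop}
The system \eqref{SKT} is universal if the following conditions hold.
\begin{enumerate}[{\rm (H1)}]
\item There is a fold $(p^0,\kappa^0)$.
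\item There is $\varsigma\in\{1,-1\}$ such that, for every
$\zeta\in\R^2\setminus\{0\}$, we have $\varsigma\det(\zeta,G(p)\zeta)>0$ at some
$p\in\cO$.
\item The functions $G_{12}$, $G_{21}$ and $G_{11}-G_{22}$ are linearly independent
on $\cO$.
\end{enumerate}
\end{prop}

Roughly speaking, (H2) rules out a comparison principle and (H3) rules out a
variational structure for the stationary problem. We assume (H1)--(H3) for the rest
of this section, and $\ell,r,q_0$ refer to $(p^0,\kappa^0)$. Let $\cC\subset\R^2$ be
the closed convex cone generated by the pairs
\begin{equation}\label{word}
(\ell R_1R_2\cdots R_l\,r,\ \ell R_l\cdots R_2R_1\,r),\qquad l\ge1,
\end{equation}
where $R_1,\dots,R_l$ are responses of relays. These pairs describe the transmission
along a chain of relays in its two directions.

\begin{lem}\label{conelem}
$\cC=\R^2$.
\end{lem}

\begin{proof}
The cone $\cC$ is invariant under interchange of the two entries. We establish three
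more properties.

\emph{(a) $\cC$ is closed under entrywise products.} At $p=p^0+sr$, the small
eigenvalue of $E(p)(G(p)-\kappa^0)$ is $2q_0s+O(s^2)$. For small $s$ with $q_0s<0$,
the pair $(p,\kappa^0)$ is therefore a relay, and its response satisfies
$2|q_0s|R\to r\ell$ as $s\to0$. Inserting this relay between two chains gives in the
limit the entrywise product of their pairs. Bilinearity gives (a).

\emph{(b) Some element of $\cC$ has a negative entry.} Otherwise the closed convex
cone $\mathcal K\ne\{0\}$ generated by the vectors $R_1\cdots R_l\,r$ lies in the
half-plane $\{\ell\ge0\}$. It then has a boundary vector $\zeta\ne0$ such that
$\varsigma\det(\zeta,\cdot)\le0$ on $\mathcal K$. All responses preserve
$\mathcal K$. For $p\in\cO$ and large $\kappa$, we thus have
\[
\kappa R\zeta=\zeta+\kappa^{-1}G(p)\zeta+O(\kappa^{-2})\in\mathcal K .
\]
Hence $\varsigma\det(\zeta,G(p)\zeta)\le0$ on $\cO$, contrary to (H2).

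\emph{(c) Some element of $\cC$ has unequal entries.} By (H3), the traceless parts of
the matrices $G(p)$, $p\in\cO$, span all traceless $2\times2$ matrices. So do their
commutators. As $r\ell$ is not a multiple of the identity, there are $p,p'\in\cO$
with $\ell[G(p),G(p')]r\ne0$. For the responses with a common large rate $\kappa$, we
have $[R,R']=\kappa^{-4}[G(p),G(p')]+O(\kappa^{-5})$. This proves (c).

By (b), (c) and symmetry, $\cC$ contains a pair $(a,a')$ with $a<0$ and $a<a'$. By (a)
it contains $(a^2+a'^2)(1,1)$, and hence $(a,a')+|a|(1,1)=(0,a'-a)$. Thus it contains
$(0,1)$ and $(1,0)$. By (a) again it contains $(a,0)$, and so also $(0,a)$.
\end{proof}

A \emph{Riccati system} is a system with arbitrary real coefficients of the form
\begin{equation}\label{Ric}
\dot x_i=\nu_i+q_ix_i^2+\sum_je_{ij}x_j\qquad(i=1,\dots,m).
\end{equation}
Its graph has an arrow from $j$ to $i\ne j$ whenever $e_{ij}\ne0$.

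\begin{lem}\label{planlem}
Every Riccati system with a planar graph is attainable.
\end{lem}

\begin{proof}
By perturbing the $q_i$ and rescaling the $x_i$, we may assume $q_i=q_0$. By Lemmas
\ref{attlem} and \ref{conelem}, we may also assume that for each edge $\{i,j\}$ the
pair $(e_{ij},e_{ji})$ is a finite sum of positive multiples of pairs \eqref{word}.

Place a patch of mass $1$ at each vertex $i$, and fix a small $\theta>0$. Consider one
term of the sum for $\{i,j\}$, with multiplier $\mu$ and relays $(p^s,\kappa^s)$,
$s=1,\dots,l$. For this term, join $i$ to $j$ by a path through $l$ new patches. Give
these patches the mass $\ep\mu\theta^{-l-1}$, and give the $l+1$ edges the conductance
$\ep\mu\theta^{-l}$. Feed the $s$th patch at rate $\kappa^s-2\theta$ with the supply
\[
p^s-\frac{H(p^s)+\theta(p^{s-1}-2p^s+p^{s+1})}{\kappa^s-2\theta},
\qquad p^{l+1}:=p^0 .
\]
This supply lies in $\cO$ for small $\theta$. Feed the patch $i$ at rate $\kappa^0$
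with the supply
\[
p^0-\frac1{\kappa^0}\Bigl\{H(p^0)+\ep\sum\mu\theta^{-l}(p^1-p^0)-\ep^2n_i\Bigr\}.
\]
Here $n_i\in\R^2$ is free, and the sum runs over the paths at $i$, each numbered
starting from $i$. All feeding is done by reservoirs. The result is a planar network.

Let $r'$ be an eigenvector of $E(p^0)(G(p^0)-\kappa^0)$ for its eigenvalue $-\omega<0$.
We write
\begin{itemize}
\item the state of patch $i$ as $p^0+\ep(x_ir+y_ir')$;
\item the state of the $s$th patch on a path as $p^s+\ep z^s$;
\item the state of a reservoir as its sink plus $\ep^3z$.
\end{itemize}
On a path from $i$ to $j$, put $z^0:=x_ir+y_ir'$ and $z^{l+1}:=x_jr+y_jr'$. In the time
variable $\ep t$, Taylor expansion of \eqref{net} gives
\begin{align*}
\dot x_i&=\ell n_i+q_0x_i^2+\sum\mu\theta^{-l}\,\ell(z^1-x_ir)+O(|y_i|)+O(\ep),\\
\ep\dot y_i&=-\omega y_i+O(\ep),\\
\ep\dot z^s&=E(p^s)\bigl\{(G(p^s)-\kappa^s)z^s+\theta(z^{s-1}+z^{s+1})\bigr\}+O(\ep),\\
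\ep\dot z&=W'z+{\rm const}+O(\ep),
\end{align*}
where $W'$ is the stable Jacobian matrix of the reservoir. The first equation is
obtained by applying $\ell E(p^0)^{-1}$, which annihilates the linear term. All
right-hand sides are smooth up to $\ep=0$.

For small $\theta$, the Jacobian matrix of the fast equations is block triangular with
stable diagonal blocks. The fast equilibrium has $y_i=0$ and
$z^s=\theta R_s(z^{s-1}+z^{s+1})$. Hence $z^1$ and $z^l$ are linear in $(x_i,x_j)$. The
coefficient of $x_j$ in $z^1$ and that of $x_i$ in $z^l$ are
\[
\theta^l\{R_1\cdots R_l\,r+O(\theta)\}\qquad\mbox{and}\qquad
\theta^l\{R_l\cdots R_1\,r+O(\theta)\}.
\]
Thus the slow limit is a Riccati system with quadratic coefficients $q_0$, off-diagonal
coefficients $e_{ij}+O(\theta)$, and arbitrary constant terms $\ell n_i$. The values in
the reservoirs are not all equal, so this slow limit is attainable by Lemma
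\ref{attlem}.

Since $q_0\ne0$, a translation of the $x_i$ gives the diagonal coefficients their
prescribed values $e_{ii}$. The $n_i$ are then chosen to produce the $\nu_i$. Letting
$\theta\to0$ completes the proof.
\end{proof}

\begin{lem}\label{alllem}
Every smooth vector field is attainable.
\end{lem}

\begin{proof}
We first remove the planarity assumption, by a linear form of the crossover used for
planar Boolean circuits \cite{Mc}. Draw the graph of \eqref{Ric} with finitely many
simple crossings, and suppose that the arrows $j\to i$ and $j'\to i'$ cross. Add five
fast variables:
\begin{gather*}
\ep\dot y_1=x_j-y_1,\qquad\ep\dot y_2=x_{j'}-y_2,\qquad\ep\dot y_0=y_1+y_2-y_0,\\
\ep\dot y_3=y_0-y_2-y_3,\qquad\ep\dot y_4=y_0-y_1-y_4 .
\end{gather*}
Replace $e_{ij}x_j$ by $e_{ij}y_3$, and $e_{i'j'}x_{j'}$ by $e_{i'j'}y_4$. Place $y_0$
at the crossing and $y_1,y_2,y_3,y_4$ in cyclic order on its four arms. The new Riccati
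system has one crossing fewer. Its slow limit is the old one, because $y_3=x_j$ and
$y_4=x_{j'}$ at the fast equilibrium. By induction, all Riccati systems are attainable.

Next let $X$ be a polynomial field. Since $4ab=(a+b)^2-(a-b)^2$, there are affine
functions $\lambda_1,\dots,\lambda_l$ and an affine map $\Lambda$ such that
$X(x)=\Lambda(x,y)$, where
\[
y_s=\lambda_s(x,y_1,\dots,y_{s-1})^2\qquad(s=1,\dots,l).
\]
For $\delta>0$, introduce new variables $z_s$, and redefine $y_s$ recursively as the
affine function $(z_s-\lambda_s)/\delta$ of $(x,z_1,\dots,z_s)$. Then
\[
\dot x=\Lambda(x,y),\qquad\ep\dot z_s=-z_s+\delta z_s^2+\lambda_s
\]
is a Riccati system. Its fast equilibria satisfy $y_s=(\lambda_s+\delta y_s)^2$. For $x$
in a given ball and small $\delta$, these equations have a smooth solution that tends in
$C^1$ to the original $y(x)$ as $\delta\to0$. The fast Jacobian matrix is triangular, with
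diagonal entries $-1+2\delta z_s<0$. By Lemma \ref{attlem}, $X$ is attainable.

Finally, every smooth field is a $C^1_{\rm loc}$ limit of polynomial fields.
\end{proof}

\begin{proof}[Proof of Proposition \ref{critprop}]
Embed $M$ in some $\R^m$, and let $\varrho$ be the nearest-point projection on a tubular
neighborhood. For large $\Lambda$, the field
\[
X(x):=Z(\varrho(x))-\Lambda(x-\varrho(x))
\]
has $M$ as a normally attracting manifold, and so carries $Z$. By Lemma \ref{alllem},
networks carry fields arbitrarily $C^1$-close to $Z$. Proposition \ref{PDEprop}
completes the proof.
\end{proof}

\section{Networks near the full cross-diffusion limit}
We now verify (H1)--(H3) along \eqref{norm}, under the hypotheses of Theorem
\ref{univthm}. At a positive equilibrium of \eqref{fed} with $\sigma_1,\sigma_2\ge0$,
the Jacobian matrix in the variables $U$ is
\begin{equation}\label{Jac}
F'-\kappa\Phi'=-\begin{pmatrix}\mu_1&c'u\\ b'v&\mu_2\end{pmatrix},\qquad
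c':=c_1+\kappa k,\quad b':=b_2+\kappa k,
\end{equation}
where
\begin{align*}
\mu_1&:=\kappa d_1-a_1+2b_1u+c'v=\kappa\sigma_1/u+b_1u>0,\\
\mu_2&:=\kappa d_2-a_2+b'u+2c_2v=\kappa\sigma_2/v+c_2v>0 .
\end{align*}
The trace is negative, so the equilibrium is a sink exactly when the determinant is
positive.

For $n\in\R^2$ put
\[
P_n:=(u\partial_u-v\partial_v)(n\cdot F)=n_1u(a_1-2b_1u)-n_2v(a_2-2c_2v).
\]
The next lemma constructs the refuge mentioned in the introduction.

\begin{lem}\label{reflem}
There are $\kappa>0$, a sign $\varsigma$ and a compact curve
$\cL\subset[0,\infty)^2$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item For large $k$, the system $\dot U=F(U)$ has a nonnegative sink $U_0$, which is also
a sink of \eqref{fed} with $\sigma=\Phi(U_0)$. The latter system has a second, positive
sink $U_1$.
\item The segment $[\Phi(U_0),\Phi(U_1)]$ lies in $\overline\cR$. Every point of $\cL$ is
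a limit, as $k\to\infty$, of points $U$ with $\Phi(U)$ in the open segment.
\item If $n\ne0$ and $n_1+n_2\ge0$, then $\varsigma P_n>0$ at some point of $\cL$.
\item At some point of $\cL$ we have $uh_u=vh_v$ and $\varsigma(d_2h_u+d_1h_v)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case 1: $A>B$ or $A<C$.} By symmetry, assume $A>B$. Put $\bar u:=a_1/b_1$ and
$U_0:=(\bar u,0)$. For every $\kappa\ge0$, the matrix $(F'-\kappa\Phi')(U_0)$ is triangular
with negative diagonal. With $u=s/k$, the equilibrium equations of \eqref{fed} converge
smoothly to
\[
\kappa(d_1\bar u-sv)=0,\qquad v(a_2-\kappa d_2-c_2v)-\kappa sv=0 .
\]
For small fixed $\kappa$, they have a solution with $v=\bar v>a_2/(2c_2)$. Its Jacobian
determinant is $\kappa\bar v(2c_2\bar v+\kappa d_2-a_2)>0$. This gives a positive sink
$U_1\to(0,\bar v)$. We take
\[
\cL:=([0,\bar u]\times\{0\})\cup(\{0\}\times[0,\bar v]).
\]
Every $P_n$ with $n\ne0$ takes both signs on $\cL$, so (iii) holds for either sign. At the
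points $(a_1/(2b_1),0)$ and $(0,a_2/(2c_2))$ we have $uh_u=vh_v=0$, and $d_2h_u+d_1h_v$
equals
\[
-d_1\Bigl\{a_2+(c_1-b_2)\frac{a_1}{2b_1}\Bigr\}\qquad\mbox{and}\qquad
d_2\Bigl\{a_1+(b_2-c_1)\frac{a_2}{2c_2}\Bigr\},
\]
respectively. Hence (iv) holds with $\varsigma=1$ if $c_1\ge b_2$, and with $\varsigma=-1$
otherwise.

\emph{Case 2: $C<A<B$ and $D^*>0$.} The cubic $s^2\chi(s)$ has one negative zero and two
simple positive zeros $s_1<s_2$, and $\chi>0$ between the latter. Interchanging the species
replaces $s$ by $1/s$, so we may assume $s_2>1$. The equilibrium equations of \eqref{fed}
with $\sigma=\Phi(U^*)$ can be written as
\[
h+\kappa(w(U^*)-w)=0,\qquad\tau^*-uv+O(1/k)=0,
\]
without changing the sign of the Jacobian determinant. On $uv=\tau^*$, the function
$h=(s-1)\chi(s)$ has negative slope at $s_2$. For small fixed $\kappa$ and large $k$, we
therefore obtain a sink $U_1\to(\bar su^*,v^*/\bar s)$, where $\bar s$ is as close to $s_2$
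as we wish.

In this case we take $U_0:=U^*$. It is a sink of $\dot U=F(U)$ and an equilibrium of
\eqref{fed}. As $k\to\infty$, its Jacobian determinant in \eqref{fed} has the sign of
$\kappa(d_1u^*+d_2v^*)-\chi(1)$, which is nonzero for small $\kappa>0$. If $\chi(1)\le0$, it
is a sink. If $\chi(1)>0$, it is a nondegenerate saddle, and in this subcase (i) is to be
read with ``nondegenerate equilibrium of \eqref{fed}'' in place of ``sink of \eqref{fed}''
for $U_0$. Only nondegeneracy will be used below.

We take $\cL:=\{(su^*,v^*/s):1\le s\le\bar s\}$. Put
\[
X:=b_1(u^*)^2,\qquad Y:=c_2(v^*)^2,\qquad b:=b_2\tau^*,\qquad c:=c_1\tau^* .
\]
Then $XY>bc$ and $\chi=(c-Xs)-(Y-bs)/s^2$. Since $\chi<0$ on $[c/X,Y/b]$, either $s_2<c/X$
or $s_1>Y/b$. Set $\varsigma:=1$ in the first case and $\varsigma:=-1$ in the second. By
\eqref{fgs}, $f$ and $g$ have the sign $\varsigma$ for $\max\{1,s_1\}<s\le s_2$.

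Along the hyperbola, $P_n=s\frac d{ds}(n\cdot F)$. As $s$ runs from $1$ to $s_2$, the
function $\varsigma\,n\cdot F$ goes from $0$ to $(n_1+n_2)|f(s_2u^*,v^*/s_2)|\ge0$, and it is
not constant. Hence $\varsigma P_n>0$ somewhere in $(1,s_2)$. By compactness of the set of
unit vectors with $n_1+n_2\ge0$, (iii) holds if $\bar s$ is close enough to $s_2$.

Let $s$ maximize $h$ on $[1,s_2]$; we may assume $s<\bar s$. At this point $uh_u=vh_v$,
$s>1$, and
\[
0<\chi<(c-Xs)\Bigl(1-\frac b{Xs^2}\Bigr),
\]
because $XY>bc$. So $Xs^2-b$ has the sign $\varsigma$. If $\varsigma=1$, then
$Y/s^2-c=-\chi-(Xs^2-b)/s<0$. If $\varsigma=-1$, then $c<XY/b<Y/s^2$. In both cases
\[
uh_u=vh_v=\frac Y{s^2}-c-g
\]
has the sign $-\varsigma$. This proves (iv).

\emph{Proof of {\rm (ii)} in both cases.} Consider two patches with masses $1$ and $\ep$,
joined with conductance $\ep\kappa$. In the variables $U$, their system is smooth up to
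$\ep=0$. There it is triangular: the large patch obeys $\dot U=F(U)$, and the small one is fed
by it. So $(U_0,U_1)$ is a sink, and it persists for small $\ep>0$. The perturbed sink is
positive. Indeed, in Case 1 the $v$-equation of the large patch says that $v$ times a negative
factor, plus a positive inflow, is zero. Hence $\Phi(U_0),\Phi(U_1)\in\overline\cR$.

On the segment between these points, $w=p_1-p_2$ is bounded, and $p_1/k$ tends uniformly to
$0$ in Case 1 and to $\tau^*$ in Case 2. Thus $U$ is bounded there, and $uv$ has the same
limit. A point of $[0,\infty)^2$ is a continuous function of $(w,uv)$, so (ii) follows.
\end{proof}

\begin{lem}\label{H23lem}
For large $k$, the set $\cO$ is nonempty, and {\rm (H2)} and {\rm (H3)} hold.
\end{lem}

\begin{proof}
For $\zeta=(n_2,-n_1)$, the identity $G=F'(\Phi')^{-1}$ gives
\begin{equation}\label{Q}
\begin{split}
Q(U,n)&:=\det\Phi'(U)\,\det(\zeta,G(\Phi(U))\zeta)\\
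&=(n\cdot F)_u(n\cdot\Phi)_v-(n\cdot F)_v(n\cdot\Phi)_u\\
&=k(n_1+n_2)P_n+n_2d_2(n\cdot F)_u-n_1d_1(n\cdot F)_v .
\end{split}
\end{equation}
We claim that, for large $k$ and every $n\ne0$, there is $U$ with $\Phi(U)$ in the open
segment of Lemma \ref{reflem} such that $\varsigma Q(U,n)>0$.

If not, there are unit vectors $n=n(k)$ violating the claim along a subsequence. As $Q$ is
even in $n$, we may assume $n_1+n_2\ge0$. We may also assume that $n$ converges and that
$k(n_1+n_2)$ has a limit in $[0,\infty]$. If this limit is infinite, we divide \eqref{Q} by
$k(n_1+n_2)$ and contradict (ii) and (iii) of Lemma \ref{reflem}. If it is finite, then
$n\to\pm(1,-1)/\sqrt2$. At points tending to the point in (iv), we then have $P_n\to0$ and
$2Q\to-(d_2h_u+d_1h_v)$, which is again a contradiction. The claim follows.

Suppose that $\cO$ is empty. Then $\cR$ is a nontrivial interval in a line, with direction
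$\zeta$, say. For $\sigma\in\cR$ and a large rate $\kappa$, the system \eqref{fed} has a sink
$p$ near $\sigma$. By \eqref{closed}, $H(p)=\kappa(p-\sigma)$ is parallel to $\zeta$. Letting
$\kappa\to\infty$ gives $\det(\zeta,H)=0$ on $\cR$. Differentiating along $\cR$ gives
$\det(\zeta,G\zeta)=0$, contrary to the claim. Hence $\cO$ is nonempty. By convexity it is
dense in $\overline\cR$, and so the claim yields (H2).

Write $Q=n_1^2Q_1+n_1n_2Q_0+n_2^2Q_2$. Condition (H3) means that the polynomials $Q_0,Q_1,Q_2$
are linearly independent. Their quadratic parts are
\[
-2kb_1u^2+2kc_2v^2,\qquad-2kb_1u^2,\qquad2kc_2v^2,
\]
respectively. The only possible relation is thus $Q_0=Q_1+Q_2$. It would give
$Q(\cdot,(1,-1))\equiv0$, contrary to (H2).
\end{proof}

\begin{lem}\label{H1lem}
For large $k$, condition {\rm (H1)} holds.
\end{lem}

\begin{proof}
Choose $\sigma\in\cO$ close to $\Phi(U_0)$. With $\kappa$ from Lemma \ref{reflem}, the
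nondegenerate equilibria $U_0$ and $U_1$ persist as two equilibria of \eqref{fed}. Both are
positive; for $U_0$ in Case 1 this follows from the $v$-equation, as before.

Consider the positive solutions of
\[
\Phi(U)-tF(U)=\sigma,\qquad0\le t\le1/\kappa .
\]
They are bounded, because $f$ and $g$ are bounded above. They stay away from the axes, because
the two left-hand sides contain the factors $u$ and $v$, while $\sigma\in\R_+^2$. At $t=0$
there is exactly one solution, and it is nondegenerate. At $t=1/\kappa$ there are at least two.
Hence there is a degenerate solution for some $t>0$. From now on we put $\kappa:=1/t$.

Let $\delta(U):=\mu_1\mu_2-b'c'uv$ be the determinant of \eqref{Jac}, regarded as a polynomial
in $U$. Then
\[
\delta_u=2b_1\mu_2+b'(\mu_1-c'v),\qquad\delta_v=2c_2\mu_1+c'(\mu_2-b'u).
\]
If both derivatives vanished at the degenerate solution, then $0<\mu_1<c'v$ and $0<\mu_2<b'u$,
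so $\delta<0$ there. Thus $\{\delta=0\}$ is a smooth curve near that solution.

Suppose that the kernel of \eqref{Jac} were tangent to this curve along an arc. Then
$\kappa\Phi-F$ would be constant on the arc, with positive components. This is impossible:
solving the first equation for $v$ and substituting in the second gives a rational function of
$u$ with a double pole at $0$, which has only finitely many zeros.

Hence there are points of the curve, arbitrarily near the degenerate solution, at which the
derivative of $\delta$ along the kernel is nonzero. Their supplies lie in $\cO$. At such a
point, $E(G-\kappa)$ is similar to \eqref{Jac}, so it has one zero and one negative eigenvalue.
The derivative of $\det(G-\kappa)=\delta/\det\Phi'$ in the direction $r$ is nonzero. By Jacobi's
formula, this derivative is a multiple of $\ell H''(r,r)$. We have found a fold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univthm}]
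By Lemmas \ref{H23lem} and \ref{H1lem}, conditions (H1)--(H3) hold for large $k$ along every
sequence \eqref{norm}. Proposition \ref{critprop} gives the conclusion.
\end{proof}

\begin{rem}\rm
The two-patch network of Lemma \ref{reflem} can always be included among the reservoirs. Every
state on the invariant manifold then takes values near $U_0$ and near $U_1$, whose distance does
not tend to zero as $k\to\infty$. If $A>\max\{B,C\}$, the species $v$ dies out in every habitat
under linear diffusion. With large cross-diffusion it persists stably, and it dominates a part
of the habitat.
\end{rem}

\end{document}
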